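\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PN}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\ld}{\lambda}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
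\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of the Smoluchowski-Kramers approximation]
{A short proof of the Smoluchowski-Kramers approximation for singular stochastic wave equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zine proved that the renormalized damped wave equation on the two-dimensional torus, driven by space-time white noise, converges almost surely to the corresponding heat equation as the coefficient $\eps^2$ of the second time derivative tends to zero. The convergence holds for short times for all powers, and on any bounded time interval for odd powers and for the sine-Gordon model with $\be^2<2\pi$. We give a short, self-contained proof of these three theorems, for somewhat rougher initial data. The dependence on $\eps$ is controlled by the energy identity of a scalar damped oscillator. The Wick powers and the imaginary chaos are constructed together, from the Gaussian Poincar\'e inequality.
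\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Smoluchowski-Kramers approximation}

Let $\xi$ be a real space-time white noise on $\R_+\times\T^2$, where $\T^2=(\R/2\pi\Z)^2$. For $\eps\in[0,1]$, put $L_\eps=\eps^2\dt^2+\dt+1-\Delta$ and consider
\begin{equation}\label{SPDE}
\begin{cases}
L_\eps u_\eps+\NN(u_\eps)=\sqrt2\,\xi,\\
(u_\eps,\dt u_\eps)|_{t=0}=(\phi_0,\phi_1),
\end{cases}
\end{equation}
where $\NN(u)$ is a renormalization of $u^k$ or of $\sin(\be u)$. This is a damped wave equation if $\eps>0$ and a heat equation if $\eps=0$. In the latter case, here and below, the initial condition on the time derivative is dropped. The Smoluchowski-Kramers approximation is the statement that $u_\eps\to u_0$ as $\eps\to0$.

For equations which need no renormalization, results of this kind go back to Cerrai and Freidlin \cite{CF}; see also \cite{Salins}. For fixed $\eps$, the singular equation \eqref{SPDE} was solved in \cite{DPD,MW,GKO,GKOT} for powers and in \cite{HS,ORSW1,ORSW2} for the sine. Zine \cite{Zine} established the limit $\eps\to0$ for both nonlinearities, almost surely and along the continuous parameter $\eps$. Independently, Fukuizumi, Hoshino and Inui \cite{FHI} treated a complex-valued polynomial model with Gibbsian data, along sequences of values of $\eps$. More recently, Czernik, Liu and Liu \cite{CLL} proved global-in-time convergence for the cubic $O(N)$ model. The purpose of this paper is to give a simpler proof of all three theorems of \cite{Zine}.

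Our starting point is the following computation. If $L_\eps v=F$, the $n$th Fourier coefficient of $v$ solves
\begin{equation}\label{ODE}
\eps^2y''+y'+\mu^2y=f,\qquad (y,y')|_{t=0}=(a_0,a_1),
\end{equation}
with $\mu=\jb n$. Multiplying by $\overline{y'}$ and integrating, we get
\begin{equation}\label{energy}
\eps^2|y'(t)|^2+\mu^2|y(t)|^2+2\int_0^t|y'|^2
=\eps^2|a_1|^2+\mu^2|a_0|^2+2\re\int_0^tf\,\overline{y'}.
\end{equation}
The friction term absorbs the forcing with a constant independent of $\eps$. Hence $v$ gains one derivative over $F$, uniformly in $\eps$. Moreover $\eps y'$ stays bounded, so the momentum $\eps^2y'$ vanishes in the limit. We shall see that \eqref{energy} also contains all that we need to know about the stochastic convolution.

\subsection{Results and outline of the approach}

We use the renormalization of \cite{Zine}. Let $\Psi_\eps$ solve $L_\eps\Psi_\eps=\sqrt2\,\xi$ with zero initial data. Fix a smooth $\chi\ge0$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $N\in\N$, let $\PN_N$ be the Fourier multiplier with symbol $\chi_N(n)=\chi(\jb n/N)$, and set
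\[
\Psi_{\eps,N}=\PN_N\Psi_\eps,\qquad \s_{\eps,N}(t)=\E\big[\Psi_{\eps,N}(t,x)^2\big].
\]
The Wick powers and the imaginary chaos are
\begin{equation}\label{objects}
\wick{\Psi_{\eps,N}^\ell}=H_\ell(\Psi_{\eps,N};\s_{\eps,N}),\qquad
\Theta_{\eps,N}=e^{i\be\Psi_{\eps,N}+\frac{\be^2}2\s_{\eps,N}},
\end{equation}
where $H_\ell$ is the Hermite polynomial. They converge as $N\to\infty$ by Proposition \ref{PROP:sto}. We denote the limits by the index $N=\infty$, or by omitting $N$.

Replace $\xi$ by $\PN_N\xi$ in \eqref{SPDE}, and take $\NN(u)=H_k(u;\s_{\eps,N})$ or $\NN(u)=e^{\be^2\s_{\eps,N}/2}\sin(\be u)$. The substitution $u_{\eps,N}=\Psi_{\eps,N}+v$ then leads, respectively, to
\begin{align}
L_\eps v+\sum_{\ell=0}^k\binom k\ell\wick{\Psi_{\eps,N}^\ell}\,v^{k-\ell}&=0,\label{poly}\\
L_\eps v+\im\big(\Theta_{\eps,N}\,e^{i\be v}\big)&=0,\label{sine}
\end{align}
with initial data $(\phi_0,\phi_1)$. A solution of the \emph{renormalized polynomial equation}, or of the \emph{renormalized sine-Gordon equation}, is by definition $u_\eps=\Psi_\eps+v_\eps$, where $v_\eps$ solves \eqref{poly}, or \eqref{sine}, with $N=\infty$. We write $\HH^s=H^s(\T^2)\times H^{s-1}(\T^2)$.

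\begin{theorem}\label{THM:local}
Let $k\ge2$ be an integer, $0<\dl\le\frac1k$ and $(\phi_0,\phi_1)\in\HH^{1-\dl}$. There is an almost surely positive random time $T$ such that the following holds almost surely. For every $\eps\in[0,1]$, the renormalized polynomial equation has a unique solution $u_\eps$ in $\Psi_\eps+C([0,T];H^{1-\dl})$. For every $s>0$, these solutions belong to $C([0,T];H^{-s})$, and $u_\eps\to u_0$ in this space as $\eps\to0$.
\end{theorem}

For odd powers, the time interval can be prescribed if $\eps$ is small.

\begin{theorem}\label{THM:odd}
In Theorem \ref{THM:local}, suppose that $k$ is odd, and fix any $T>0$. There is an almost surely positive random variable $\eps_0$ such that, almost surely, $u_\eps$ extends to $[0,T]$ for every $\eps\in[0,\eps_0]$, and $u_\eps\to u_0$ in $C([0,T];H^{-s})$ as $\eps\to0$, for every $s>0$.
\end{theorem}

For the sine-Gordon model, neither $T$ nor $\eps$ has to be small.

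\begin{theorem}\label{THM:sine}
Let $0<\be^2<2\pi$, $\frac{\be^2}{4\pi}<\dl\le\frac12$, $(\phi_0,\phi_1)\in\HH^{1-\dl}$ and $T>0$. The following holds almost surely. For every $\eps\in[0,1]$, the renormalized sine-Gordon equation has a unique solution $u_\eps$ in $\Psi_\eps+C([0,T];H^{1-\dl})$. For every $s>0$, these solutions belong to $C([0,T];H^{-s})$, and $u_\eps\to u_0$ in this space as $\eps\to0$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.5, 1.7 and 1.9 of \cite{Zine}. There the data lie in $\HH^r$, with $r>\frac{2k-3}{2k-2}$ for powers and $r>1-\frac{\be^2}{4\pi}$ for the sine. Such data lie in $\HH^{1-\dl}$ with $\dl=\frac1k$ and $\dl=\frac12$, respectively. The proofs also show that $u_{\eps,N}\to u_\eps$ almost surely as $N\to\infty$, uniformly in $\eps$. So our solutions are those of \cite{Zine}.
\end{remark}

\begin{remark}
We describe the three steps of the proof and their relation to earlier work.

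\smallskip\noindent
(i) \emph{The linear equation.} In \cite{Zine}, the symbol of the propagator is computed, split into a parabolic and an oscillatory regime, and differentiated in $\eps$ and in the frequency. A uniform bound like Proposition \ref{PROP:lin}(i) is obtained in \cite[Theorem 1]{FHI}, for non-real damping, also from the symbol. We use \eqref{energy} instead. Energy estimates are a familiar tool for small-mass limits \cite{CF,Salins}. The useful point here is that, applied to the primitive of the fundamental solution, they give both the variance of each mode of $\Psi_\eps$ and its regularity in $(\eps,t)$; see Lemma \ref{LEM:kernel}.

\smallskip\noindent
(ii) \emph{The stochastic objects.} In \cite{Zine}, the Wick powers are treated by Wiener chaos estimates. The construction of $\Theta_\eps$ is separate and is the longest part of that paper. It uses two-sided asymptotics for the covariance in several regimes of $(\eps,t,N)$, and the cancellation of charges of \cite{HS,ORSW1}. We treat all objects at once, without estimating the covariance off the diagonal. We condition on the frequencies below $N$ and apply the Gaussian Poincar\'e inequality, through the rotation argument of Maurey and Pisier \cite{Pisier}, to the remaining ones; see Lemma \ref{LEM:key}. This is a discrete form of the martingale approach to the Wick cosine \cite{LRV}. The closest argument that we know is that of Gubinelli and Meyer \cite[Appendix C]{GM}, who use It\^o's formula along a scale decomposition of the free field. The discrete form applies directly to the cutoff $\PN_N$, uniformly in $(\eps,t)$.

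\smallskip\noindent
(iii) \emph{The nonlinear equation.} To reach long times, \cite{Zine} restarts the equation in auxiliary spaces designed to control $\dt v$, while \cite{CLL} uses a continuity argument. We use the standard device of truncating the nonlinearity. One contraction on the whole time interval, in an exponentially weighted norm like the one in \cite{Zine}, then serves for all three theorems. Theorem \ref{THM:odd} also needs a bound on the parabolic solution, which \cite{Zine} quotes from \cite{MW}. We prove it in Lemma \ref{LEM:heat}, by the $L^p$ energy method of \cite{MW,TW}.
\end{remark}

No result from the works just mentioned is used in the proofs. Section \ref{SEC:prelim} contains the standard facts that we need and a product estimate. Sections \ref{SEC:det} and \ref{SEC:sto} treat the deterministic and the stochastic objects. Theorems \ref{THM:local} and \ref{THM:odd} are proved in Section \ref{SEC:poly}, and Theorem \ref{THM:sine} in Section \ref{SEC:sine}.

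\section{Notations and preliminary lemmas}\label{SEC:prelim}

\subsection{Notations}

We write $A\les B$ for $A\le CB$, and $\jb n=(1+|n|^2)^{1/2}$. Fourier coefficients are taken in the orthonormal basis $e_n(x)=\frac1{2\pi}e^{in\cdot x}$, $n\in\Z^2$. We set
\[
\|f\|_{H^s}=\|\jb\nabla^sf\|_{L^2},\qquad
\|f\|_{W^{s,\infty}}=\|\jb\nabla^sf\|_{L^\infty},\qquad
\|\phi\|_{\HH^s}^2=\|\phi_0\|_{H^s}^2+\|\phi_1\|_{H^{s-1}}^2,
\]
where $\phi=(\phi_0,\phi_1)$, and we abbreviate $C([0,T];X)$ to $C_TX$. Initial data and solutions are real-valued. For $z\in\R^2$, put $D_zf=f(\cdot+z)-f$. For $0<\dl<1$, put
\[
[f]_{\dl,r}=\sup_{z\neq0}|z|^{-\dl}\|D_zf\|_{L^r(\T^2)}.
\]
Finally, $\Lambda=[0,1]\times(\N\cup\{\infty\})$ is the compact metrizable space of parameters $\ld=(\eps,N)$.

\subsection{Preliminary results from stochastic analysis}

The Hermite polynomials are defined by $e^{\tau y-\s\tau^2/2}=\sum_{\ell\ge0}\frac{\tau^\ell}{\ell!}H_\ell(y;\s)$. Let $Y$ be a centered real Gaussian variable, and let $h(y,\s)=e^{\tau y-\s\tau^2/2}$ with $\tau\in\mathbb C$. Then
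\begin{equation}\label{mart}
\E\,h(y+Y,\s+\Var Y)=h(y,\s).
\end{equation}
Differentiation at $\tau=0$ shows that \eqref{mart} also holds for $h=H_\ell$.

We use Kolmogorov's criterion in the following form; see \cite[Chapter I, Theorem 2.1]{RY} and its proof.

\begin{lemma}\label{LEM:kol}
Let $Q\subset\R^d$ be a compact box, $0<\gamma\le1$ and $p>d/\gamma$. Let $G$ be a complex random field on $Q$ such that, for all $\zeta,\zeta'\in Q$,
\[
\|G(\zeta)\|_{L^p(\Omega)}\le A,\qquad\|G(\zeta)-G(\zeta')\|_{L^p(\Omega)}\le A|\zeta-\zeta'|^\gamma.
\]
Then $G$ has a continuous version, and this version satisfies $\|\sup_Q|G|\|_{L^p(\Omega)}\le C(Q,p,\gamma)A$.
\end{lemma}

\subsection{Deterministic estimates}

We recall three standard facts. First, for $0<\al<2$, the operator $\jb\nabla^{-\al}$ is convolution with the periodized Bessel kernel $J_\al$, and
\begin{equation}\label{bessel}
|J_\al(x)|\les|x|^{\al-2},\qquad x\in[-\pi,\pi]^2;
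\end{equation}
see \cite[Chapter V, \S3]{Stein}.

Second, for $0<\al<\dl<1$, we have the Besov embedding $\|\jb\nabla^\al f\|_{L^1}\les\|f\|_{L^1}+[f]_{\dl,1}$. Indeed, for dyadic $K\ge2$, the operator $\jb\nabla^\al(\PN_K-\PN_{K/2})$ is convolution with a kernel on $\R^2$ which has mean zero and is $O(K^{\al+2}\jb{Kz}^{-4})$. It therefore maps $f$ to a function of $L^1$ norm $\les K^{\al-\dl}[f]_{\dl,1}$, and this is summable in $K$. Thus the pairing of distributions with smooth functions extends, with
\begin{equation}\label{dual}
|\jb{\Xi,f}|\les\|\Xi\|_{W^{-\al,\infty}}\big(\|f\|_{L^1}+[f]_{\dl,1}\big),\qquad 0<\al<\dl<1.
\end{equation}
We define products by $\jb{\Xi g,\varphi}=\jb{\Xi,g\varphi}$. For bounded $\Xi$, this is the pointwise product.

Third, we have Sobolev's embedding $H^{1-2/p}\subset L^p$ for $2\le p<\infty$. Since $\|D_zf\|_{H^s}\les|z|^\dl\|f\|_{H^{s+\dl}}$ by Plancherel's identity, it gives, for $k\ge2$ and $0<\dl\le\frac1k$,
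\begin{equation}\label{sob}
\|v\|_{L^{2k}}+[v]_{\dl,1/\dl}\les\|v\|_{H^{1-\dl}},\qquad
\|\varphi\|_{L^{2/(1-\dl)}}+[\varphi]_{\dl,2}\les\|\varphi\|_{H^\dl}.
\end{equation}

The next lemma covers both nonlinearities. The sine corresponds to $k=2$.

\begin{lemma}\label{LEM:prod}
Let $k\ge2$ and $0<\al<\dl\le\frac1k$. Let $f\in C^2(\R)$ satisfy $|f''(y)|\les\jb y^{k-2}$. Then
\begin{align}
\|\Xi f(v)\|_{H^{-\dl}}&\les\|\Xi\|_{W^{-\al,\infty}}(1+\|v\|_{L^{2k}})^{k-1}(1+\|v\|_{H^{1-\dl}}),\label{growth}\\
\|\Xi(f(v)-f(w))\|_{H^{-\dl}}&\les\|\Xi\|_{W^{-\al,\infty}}(1+\|v\|_{H^{1-\dl}}+\|w\|_{H^{1-\dl}})^{k-1}\|v-w\|_{H^{1-\dl}}.\label{lip}
\end{align}
If $f$ and $f'$ are bounded, the factor $(1+\|v\|_{L^{2k}})^{k-1}$ in \eqref{growth} can be omitted.
\end{lemma}

\begin{proof}
Put $r=\frac2{1+\dl}$. From $D_z(g\varphi)=g(\cdot+z)D_z\varphi+\varphi D_zg$, H\"older's inequality and \eqref{sob}, we get
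\[
\|g\varphi\|_{L^1}+[g\varphi]_{\dl,1}\les\big(\|g\|_{L^2}+[g]_{\dl,r}\big)\|\varphi\|_{H^\dl}.
\]
Hence, by \eqref{dual},
\begin{equation}\label{mult}
\|\Xi g\|_{H^{-\dl}}\les\|\Xi\|_{W^{-\al,\infty}}\big(\|g\|_{L^2}+[g]_{\dl,r}\big).
\end{equation}
For $g=f(v)$, let $V=1+|v|+|v(\cdot+z)|$. Then
\[
|g|\les V^k,\qquad|D_zg|\les V^{k-1}|D_zv|,
\]
and $V$ can be replaced by $1$ if $f$ and $f'$ are bounded. For $g=f(v)-f(w)=(v-w)\int_0^1f'(w+\theta(v-w))\,d\theta$, add $|w|+|w(\cdot+z)|$ to $V$. Then
\[
|g|\les V^{k-1}|v-w|,\qquad
|D_zg|\les V^{k-1}|D_z(v-w)|+V^{k-2}|v-w|\big(|D_zv|+|D_zw|\big).
\]
In each term, estimate the factor containing $D_z$ in $L^{1/\dl}$ and all other factors in $L^{2k}$. H\"older's inequality applies because $\dl\le\frac1k$ is equivalent to $\frac{k-1}{2k}+\dl\le\frac1r$. The claims follow from \eqref{sob} and \eqref{mult}.
\end{proof}

\section{Convergence of the deterministic objects}\label{SEC:det}

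\subsection{The linear equation}

Fix $T>0$, $\dl\in\R$ and $\phi\in\HH^{1-\dl}$. For $F\in C_TH^{-\dl}$, let $S_\eps F$ be the solution of $L_\eps v=F$ with initial data $\phi$. It is obtained by solving \eqref{ODE} for each Fourier coefficient or, equivalently, by Duhamel's formula.

\begin{proposition}\label{PROP:lin}
\textup{(i)} For all $\eps\in[0,1]$ and $t\in[0,T]$,
\[
\|S_\eps F(t)\|_{H^{1-\dl}}^2\le\|\phi\|_{\HH^{1-\dl}}^2+\int_0^t\|F(t')\|_{H^{-\dl}}^2\,dt'.
\]
\textup{(ii)} The map $\eps\mapsto S_\eps F$ is continuous from $[0,1]$ to $C_TH^{1-\dl}$.
\end{proposition}

\begin{proof}
Since $2|fy'|\le|f|^2+|y'|^2$, the identity \eqref{energy} gives
\begin{equation}\label{energy2}
\eps^2|y'(t)|^2+\mu^2|y(t)|^2+\int_0^t|y'|^2\le\eps^2|a_1|^2+\mu^2|a_0|^2+\int_0^t|f|^2.
\end{equation}
Take $\mu=\jb n$, multiply by $\jb n^{-2\dl}$ and sum over $n$. This proves (i). It also shows that the Fourier series of $S_\eps F(t)$ converges in $H^{1-\dl}$ uniformly in $(\eps,t)$.

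It is therefore enough to prove (ii) for one coefficient, that is, for the solution $y_\eps$ of \eqref{ODE}. Continuity at $\eps>0$ is the usual dependence of an ODE on a parameter. At $\eps=0$, we integrate \eqref{ODE} and find that $w=y_\eps-y_0$ satisfies
\[
w(t)+\mu^2\int_0^tw=\eps^2\big(a_1-y_\eps'(t)\big).
\]
By \eqref{energy2}, the right-hand side is $O(\eps)$ uniformly on $[0,T]$. By Gronwall's inequality, so is $w$.
\end{proof}

Next, let $d_\eps=d_{\eps,\mu}$ be the fundamental solution of \eqref{ODE}, extended by zero to $t<0$. For $\eps>0$, it solves \eqref{ODE} with $f=0$ and data $(0,\eps^{-2})$. For $\eps=0$, it equals $e^{-\mu^2t}$.

\begin{lemma}\label{LEM:kernel}
For $\mu\ge1$, $\eps,\eps'\in[0,1]$ and $r\ge0$, the following bounds hold in $L^2(\R)$:
\[
2\|d_\eps\|^2\le\mu^{-2},\qquad
\|d_\eps-d_\eps(\cdot-r)\|^2\le r,\qquad
\|d_\eps-d_{\eps'}\|^2\le2|\eps-\eps'|^2.
\]
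\end{lemma}

\begin{proof}
The primitive $I_\eps(t)=\int_0^td_\eps$ solves \eqref{ODE} on $\R_+$ with $f=1$ and zero data. So $I_\eps-\mu^{-2}$ solves \eqref{ODE} with $f=0$ and data $(-\mu^{-2},0)$, and \eqref{energy} gives the first bound. The function $I_\eps-I_\eps(\cdot-r)$ solves \eqref{ODE} with $f=\ind_{[0,r]}$ and zero data, and \eqref{energy2} gives the second bound.

For the third, let $\eps'<\eps$. Applying \eqref{energy} to $d_\eps$ gives $2\int_0^\infty|d_\eps'|^2\le\eps^{-2}$. The function $I_\eps-I_{\eps'}$ solves \eqref{ODE} with parameter $\eps'$, zero data and $f=(\eps'^2-\eps^2)d_\eps'$. Hence, by \eqref{energy2},
\[
\|d_\eps-d_{\eps'}\|^2\le\frac{(\eps^2-\eps'^2)^2}{2\eps^2}\le2(\eps-\eps')^2.\qedhere
\]
\end{proof}

\subsection{The truncated nonlinear equation}\label{SUB:trunc}

Let $k\ge2$ and $0<\al<\dl\le\frac1k$. For $\ld=(\eps,N)\in\Lambda$, consider a finite sum
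\[
\NN_\ld(t,v)=\sum_j\Xi_{j,\ld}(t)f_j(v),
\]
where each $f_j$ is as in Lemma \ref{LEM:prod} and each $(\ld,t)\mapsto\Xi_{j,\ld}(t)$ is continuous from $\Lambda\times[0,T]$ to $W^{-\al,\infty}$. Both \eqref{poly} and \eqref{sine} will be of the form
\begin{equation}\label{abs}
L_\eps v+\NN_\ld(t,v)=0,\qquad(v,\dt v)|_{t=0}=\phi.
\end{equation}
A solution is a function $v\in C_TH^{1-\dl}$ with $v=S_\eps(-\NN_\ld(\cdot,v))$.

Let $\pi_R$ be the nearest-point projection onto the closed ball of radius $R$ centered at $0$ in the Hilbert space $H^{1-\dl}$. It is $1$-Lipschitz. The truncated equation is
\begin{equation}\label{trunc}
L_\eps v+\NN_\ld(t,\pi_Rv)=0,\qquad(v,\dt v)|_{t=0}=\phi.
\end{equation}

\begin{proposition}\label{PROP:trunc}
For all $R>0$ and $\ld\in\Lambda$, the equation \eqref{trunc} has a unique solution $v_\ld^R\in C_TH^{1-\dl}$. The map $\ld\mapsto v_\ld^R$ is continuous from $\Lambda$ to $C_TH^{1-\dl}$.
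\end{proposition}

\begin{proof}
By \eqref{lip}, the map $v\mapsto\NN_\ld(t,\pi_Rv)$ is Lipschitz from $H^{1-\dl}$ to $H^{-\dl}$, with a constant $K>0$ independent of $(\ld,t)$. Put $\Gamma_\ld v=S_\eps(-\NN_\ld(\cdot,\pi_Rv))$, and give $C_TH^{1-\dl}$ the equivalent norm $\|v\|_*=\sup_te^{-2K^2t}\|v(t)\|_{H^{1-\dl}}$. Proposition \ref{PROP:lin}(i), with zero data, yields
\[
\|\Gamma_\ld v(t)-\Gamma_\ld w(t)\|_{H^{1-\dl}}^2\le K^2\int_0^te^{4K^2t'}dt'\,\|v-w\|_*^2\le\tfrac14e^{4K^2t}\|v-w\|_*^2.
\]
So $\Gamma_\ld$ is a contraction with constant $\frac12$, and its fixed points satisfy
\[
\|v_{\ld'}^R-v_\ld^R\|_*\le2\|\Gamma_{\ld'}v_\ld^R-\Gamma_\ld v_\ld^R\|_*.
\]
Fix $\ld$, and let $F_{\ld'}=-\NN_{\ld'}(\cdot,\pi_Rv_\ld^R)$. By \eqref{growth}, $F_{\ld'}\to F_\ld$ in $C_TH^{-\dl}$ as $\ld'=(\eps',N')\to\ld$. The difference on the right-hand side above is
\[
(S_{\eps'}F_{\ld'}-S_{\eps'}F_\ld)+(S_{\eps'}F_\ld-S_\eps F_\ld).
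\]
The two terms tend to zero by parts (i) and (ii) of Proposition \ref{PROP:lin}, respectively.
\end{proof}

\begin{remark}\label{RMK:trunc}
If $\|v_\ld^R(t)\|_{H^{1-\dl}}\le R$ on $[0,T']$, then $v_\ld^R$ solves \eqref{abs} on $[0,T']$. Conversely, any two solutions of \eqref{abs} in $C_{T'}H^{1-\dl}$ solve \eqref{trunc} on $[0,T']$ for large $R$, so they coincide. Note also that $v_\ld^R$ is a limit of Picard iterates, and hence is measurable as a function of the coefficients $\Xi_{j,\ld}$.
\end{remark}

\section{Convergence of the stochastic objects}\label{SEC:sto}

Write $\xi=\dt\sum_nB_ne_n$. The $B_n$ are complex Brownian motions with $\E|B_n(t)|^2=t$, independent except for the relation $B_{-n}=\overline{B_n}$, and $\E[B_n(t)\overline{B_m(t')}]=0$ for $n\ne m$. Then
\[
\Psi_\eps(t)=\sum_{n\in\Z^2}\psi_n(\eps,t)e_n,\qquad\psi_n(\eps,t)=\sqrt2\int_0^\infty d_{\eps,\jb n}(t-t')\,dB_n(t').
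\]
Lemma \ref{LEM:kernel} and the It\^o isometry give
\begin{equation}\label{modes}
\E|\psi_n(\eps,t)|^2\le\jb n^{-2},\qquad
\E|\psi_n(\eps,t)-\psi_n(\eps',t')|^2\les|\eps-\eps'|^2+|t-t'|.
\end{equation}
Since the $\psi_n$ are Gaussian, Lemma \ref{LEM:kol} provides versions which are continuous in $(\eps,t)$. We fix such versions. By \eqref{modes},
\begin{equation}\label{var}
\s_{\eps,N}(t)\le\frac1{4\pi^2}\sum_n\frac{\chi_N(n)^2}{\jb n^2}\le\frac1{2\pi}\log N+C_0.
\end{equation}

The objects in \eqref{objects} have the form $\Xi_{\eps,N}=h(\Psi_{\eps,N},\s_{\eps,N})$, where $h$ satisfies \eqref{mart}. We attach an exponent $b<1$ to each of them:
\[
h=H_\ell,\quad b=0;\qquad\text{or}\qquad h(y,\s)=e^{i\be y+\frac{\be^2}2\s},\quad b=\frac{\be^2}{4\pi},\quad\be^2<4\pi.
\]

\begin{proposition}\label{PROP:sto}
Almost surely, for all $\al>b$ and $T>0$, the sequence $\Xi_{\eps,N}(t)$ converges in $C([0,1]\times[0,T];W^{-\al,\infty})$ as $N\to\infty$. In particular, $(\eps,N,t)\mapsto\Xi_{\eps,N}(t)$ is continuous from $\Lambda\times[0,T]$ to $W^{-\al,\infty}$.
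\end{proposition}

It suffices to treat one $T$ and one $\al\in(b,1)$ at a time, since countably many values of each are enough. Fix $a\in(b,\al)$ and $2\le p<\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Implicit constants in this section do not depend on $\eps$, $t$, $x$ or the frequency cutoffs.

Let $Z$ be a centered real Gaussian variable, and suppose that $\Var Z$ and $\s$ lie in $[0,\frac1{2\pi}\log N+C_0]$. Then
\begin{equation}\label{size}
\|h(Z,\s)\|_p+\|\partial_yh(Z,\s)\|_p+\|\partial_\s h(Z,\s)\|_p\les N^a.
\end{equation}
Indeed, for $h=H_\ell$ the left-hand side is at most a power of $\log N+1$, up to a constant. For the exponential, it is $\les e^{\be^2\s/2}\les N^b$.

The following lemma is the main estimate.

\begin{lemma}\label{LEM:key}
Let $N\le M\le2N$, and let $g\in L^2(\T^2)$ be deterministic. Then
\[
\Big\|\int_{\T^2}g\,\big(\Xi_{\eps,M}(t)-\Xi_{\eps,N}(t)\big)\,dx\Big\|_p\les N^a\min\big(\|g\|_{L^1},\,N^{-1}\|g\|_{L^2}\big).
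\]
The first bound holds for all $g\in L^1(\T^2)$.
\end{lemma}

\begin{proof}
We omit $\eps$ and $t$ from the notation. The first bound follows from \eqref{size} and Minkowski's inequality. For the second, write
\[
\Psi_M=X+Y,\qquad X=\sum_{\jb n\le N}\psi_ne_n,\qquad Y=\sum_{\jb n>N}\chi_M(n)\psi_ne_n.
\]
The fields $X$ and $Y$ are independent real Gaussian trigonometric polynomials. The field $X$ and its variance $\s_X=\E[X(x)^2]$ do not depend on $M\in[N,2N]$. It is therefore enough to bound
\[
A=\int g\,\big(h(X+Y,\s_M)-h(X,\s_X)\big)\,dx
\]
for every such $M$, including $M=N$.

Let $Y'$ be a copy of $Y$, independent of $(X,Y)$. For deterministic $\varphi\in L^2$, the variable $\int\varphi Y'$ is Gaussian, so the first bound in \eqref{modes} gives
\begin{equation}\label{shell}
\Big\|\int\varphi\,Y'\,dx\Big\|_p\les\Big(\sum_{\jb n>N}\jb n^{-2}|\widehat\varphi(n)|^2\Big)^{1/2}\le N^{-1}\|\varphi\|_{L^2}.
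\end{equation}
By \eqref{mart}, $h(X,\s_X)$ is the conditional expectation of $h(X+Y',\s_M)$ given $(X,Y)$. Put $Y_\theta=Y\sin\theta+Y'\cos\theta$, and let $\dot Y_\theta$ be its derivative in $\theta$. For each $\theta$, the triple $(X,Y_\theta,\dot Y_\theta)$ has the law of $(X,Y,Y')$. By Jensen's and Minkowski's inequalities,
\begin{align*}
\|A\|_p&\le\Big\|\int g\,\big(h(X+Y,\s_M)-h(X+Y',\s_M)\big)\,dx\Big\|_p\\
&=\Big\|\int_0^{\pi/2}\!\!\int g\,\partial_yh(X+Y_\theta,\s_M)\,\dot Y_\theta\,dx\,d\theta\Big\|_p
\le\frac\pi2\Big\|\int g\,\partial_yh(\Psi_M,\s_M)\,Y'\,dx\Big\|_p.
\end{align*}
Apply \eqref{shell} conditionally on $(X,Y)$, then Minkowski's inequality (as $p\ge2$) and \eqref{size}. This gives
\[
\|A\|_p\les N^{-1}\big\|\,\|g\,\partial_yh(\Psi_M,\s_M)\|_{L^2_x}\big\|_p\les N^{a-1}\|g\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:sto}]
We regard $\Psi_N$, $\s_N$, $\Xi_N$ and $G_N=\jb\nabla^{-\al}\Xi_N$ as continuous functions of $\zeta=(\eps,t,x)$, periodic in $x\in\R^2$. We must show that $G_N$ converges uniformly on $Q=[0,1]\times[0,T]\times[0,2\pi]^2$, almost surely. Let $N\le M\le2N$, and put $G=G_M-G_N$ and $\kappa=\al-a\in(0,1)$.

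\smallskip\noindent
\textbf{Step 1: a bound at one point.} By \eqref{bessel} and $\al<1$,
\[
\|J_\al\ind_{|x|\le1/N}\|_{L^1}\les N^{-\al},\qquad\|J_\al\ind_{|x|>1/N}\|_{L^2}\les N^{1-\al}.
\]
Lemma \ref{LEM:key}, applied to translates of these two functions, gives
\begin{equation}\label{point}
\|G(\zeta)\|_p\les N^{-\kappa}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: a crude bound on increments.} Sum \eqref{modes} over the $O(N^2)$ modes of $\Psi_N$, using $|e_n(x)-e_n(x')|^2\les|n||x-x'|$ for the increment in $x$. Together with Gaussianity and \eqref{var}, this gives
\[
\|\Psi_N(\zeta)-\Psi_N(\zeta')\|_{2p}\les N|\zeta-\zeta'|^{1/2},\qquad|\s_N(\zeta)-\s_N(\zeta')|\les N^2|\zeta-\zeta'|^{1/2}.
\]
The bound \eqref{size}, with exponent $2p$, applies at every point of the segment joining $(\Psi_N,\s_N)(\zeta)$ to $(\Psi_N,\s_N)(\zeta')$. Integrating the derivative of $h$ along this segment and using H\"older's inequality, we find $\|\Xi_N(\zeta)-\Xi_N(\zeta')\|_p\les N^3|\zeta-\zeta'|^{1/2}$. Since $J_\al\in L^1$, it follows that
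\begin{equation}\label{incr}
\|G(\zeta)-G(\zeta')\|_p\les N^3|\zeta-\zeta'|^{1/2}.
\end{equation}

\smallskip\noindent
\textbf{Step 3: conclusion.} The geometric mean of \eqref{point} and \eqref{incr}, with weights $1-\frac\kappa8$ and $\frac\kappa8$, gives
\[
\|G(\zeta)-G(\zeta')\|_p\les N^{-\kappa/2}|\zeta-\zeta'|^{\kappa/16}.
\]
Take $p>64/\kappa$. By Lemma \ref{LEM:kol} with $d=4$,
\[
\big\|\sup\nolimits_Q|G_M-G_N|\big\|_p\les N^{-\kappa/2},\qquad N\le M\le2N.
\]
Hence $\sum_j\sup_Q|G_{2^{j+1}}-G_{2^j}|<\infty$ almost surely, and $G_{2^j}$ converges uniformly. If $N(M)$ is the largest power of two not exceeding $M$, then also
\[
\E\sum_{M\ge1}\sup\nolimits_Q|G_M-G_{N(M)}|^p\les\sum_{M\ge1}M^{-p\kappa/2}<\infty.
\]
So the whole sequence converges uniformly, almost surely.
\end{proof}

From now on we work on the event of probability one on which Proposition \ref{PROP:sto} holds for all the objects involved. The case $h=H_1$ shows that
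\begin{equation}\label{Psi}
(\eps,N)\mapsto\Psi_{\eps,N}\ \text{ is continuous from $\Lambda$ to $C_TH^{-s}$, for all $s,T>0$.}
\end{equation}

\section{Polynomial models}\label{SEC:poly}

The equation \eqref{poly} has the form \eqref{abs}, with $\Xi_{\ell,\ld}=\wick{\Psi_{\eps,N}^\ell}$ and $f_\ell(y)=\binom k\ell y^{k-\ell}$ for $0\le\ell\le k$. Here $\Xi_{0,\ld}=1$. By Proposition \ref{PROP:sto}, the assumptions of Subsection \ref{SUB:trunc} hold for every $\al\in(0,\dl)$, on every bounded time interval.

\subsection{Local theory}

\begin{proof}[Proof of Theorem \ref{THM:local}]
Apply Proposition \ref{PROP:trunc} on the time interval $[0,1]$, with $R=\|\phi_0\|_{H^{1-\dl}}+1$. Since $\Lambda$ is compact, the function $m(t)=\max_{\ld\in\Lambda}\|v_\ld^R(t)\|_{H^{1-\dl}}$ is continuous, and $m(0)=R-1$. Let $T>0$ be the first time at which $m$ reaches $R$, or $T=1$ if there is no such time. By Remark \ref{RMK:trunc}, $T$ is a random variable, and $v_\ld^R$ is the unique solution of \eqref{poly} on $[0,T]$ for every $\ld$. By Proposition \ref{PROP:trunc} and \eqref{Psi},
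\[
(\eps,N)\mapsto u_{\eps,N}=\Psi_{\eps,N}+v_{\eps,N}^R
\]
is continuous from $\Lambda$ to $C_TH^{-s}$ for all $s>0$. Taking $N=\infty$ gives the theorem.
\end{proof}

\subsection{Asymptotic global well-posedness}

We only need an a priori bound at the single parameter value $\ld=(0,\infty)$.

\begin{lemma}\label{LEM:heat}
Let $k\ge3$ be odd and $T>0$. There is a finite random constant $R_0$ such that, for all $T'\le T$, any solution $v\in C_{T'}H^{1-\dl}$ of \eqref{poly} with $(\eps,N)=(0,\infty)$ satisfies $\|v\|_{C_{T'}H^{1-\dl}}\le R_0$.
\end{lemma}

\begin{proof}
Write $\Xi_\ell=\wick{\Psi_0^\ell}$. Constants below may depend on $T$, on $\phi$ and on the norms of the $\Xi_\ell$ on $[0,T]$, but not on $T'$ or $v$. It suffices to bound $\|v(t)\|_{L^{2k}}$. Indeed, Proposition \ref{PROP:lin}(i) and \eqref{growth} then give
\begin{equation}\label{gron}
\|v(t)\|_{H^{1-\dl}}^2\le\|\phi\|_{\HH^{1-\dl}}^2+C\int_0^t\big(1+\|v(t')\|_{H^{1-\dl}}^2\big)\,dt',
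\end{equation}
and Gronwall's inequality applies.

We first justify testing the equation with $v^{2k-1}$. The nonlinearity belongs to $C_{T'}H^{-\dl}$, and $\dl\le\frac13$. By Plancherel's identity, $e^{t(\Delta-1)}$ maps $H^{-\dl}$ to $H^{3/2}$ with norm $\les t^{-11/12}$. So Duhamel's formula gives $v\in C((0,T'];H^{3/2})$, and the equation gives $\dt v\in C((0,T'];H^{-1/2})$. As $H^{3/2}$ is an algebra, $\int v^{2k}dx$ is differentiable for $t>0$, with derivative $2k\jb{\dt v,v^{2k-1}}$. It is continuous at $t=0$ by \eqref{sob}. We obtain
\begin{equation}\label{Lp}
\frac1{2k}\frac d{dt}\int v^{2k}+\frac{2k-1}{k^2}\int|\nabla(v^k)|^2+\int v^{2k}+\int v^{3k-1}
=-\sum_{\ell=1}^k\binom k\ell\jb{\Xi_\ell,v^{3k-1-\ell}}.
\end{equation}

Since $k$ is odd, $3k-1$ is even. Put
\[
E=1+\|v^k\|_{H^1}^2+\int v^{3k-1}\ge1.
\]
Let $j=3k-1-\ell$ with $1\le\ell\le k$, so that $k\le j\le3k-2$. Then $|\nabla(v^j)|\les(1+v^{2k})|\nabla(v^k)|$. H\"older's inequality and the embedding $H^1\subset L^4$ give
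\[
\|v^j\|_{L^1}\les E^{1-\frac1{3k-1}},\qquad
\|\nabla(v^j)\|_{L^1}\les\big(1+\|v^k\|_{L^4}^2\big)\|\nabla(v^k)\|_{L^2}\les E^{3/2}.
\]
Now use $\|D_zg\|_{L^1}\le\min(2\|g\|_{L^1},|z|\|\nabla g\|_{L^1})$. With $\eta=\frac1{6k}$, we get
\[
\|v^j\|_{L^1}+[v^j]_{\eta,1}\les E^\theta,\qquad\theta=1-\frac1{3k-1}+\frac1{4k}<1.
\]
Since $\Xi_\ell\in C_TW^{-\eta/2,\infty}$, the bound \eqref{dual} shows that the right-hand side of \eqref{Lp} is $O(E^\theta)$. Thus, for some $c>0$,
\[
\frac d{dt}\int v^{2k}\le CE^\theta-cE\le C'.
\]
As $\phi_0\in L^{2k}$, this bounds $\|v(t)\|_{L^{2k}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:odd}]
Apply Proposition \ref{PROP:trunc} on $[0,T]$. If $R>\max(R_0,\|\phi_0\|_{H^{1-\dl}})$, the norm of $v_{0,\infty}^R(t)$ never reaches $R$. Otherwise, up to the first time at which it does, $v_{0,\infty}^R$ would be a solution of \eqref{poly} contradicting Lemma \ref{LEM:heat}.

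So there is a least positive integer $R$ with $\|v_{0,\infty}^R\|_{C_TH^{1-\dl}}<R$. By continuity in $\ld$, there is a least positive integer $j$ such that
\[
\|v_{\eps,N}^R\|_{C_TH^{1-\dl}}\le R\qquad\text{for all }\eps\le1/j\text{ and }N\ge j.
\]
Both $R$ and $j$ are random variables. Set $\eps_0=1/j$. By Remark \ref{RMK:trunc}, for $\eps\le\eps_0$ the function $v_{\eps,\infty}^R$ solves \eqref{poly} on $[0,T]$, and it agrees with the local solution where both are defined. The convergence follows from Proposition \ref{PROP:trunc} and \eqref{Psi}.
\end{proof}

\section{Sine-Gordon models}\label{SEC:sine}

\begin{proof}[Proof of Theorem \ref{THM:sine}]
Choose $\al$ with $\frac{\be^2}{4\pi}<\al<\dl$. We have
\[
\im\big(\Theta_{\eps,N}e^{i\be v}\big)=(\re\Theta_{\eps,N})\sin(\be v)+(\im\Theta_{\eps,N})\cos(\be v).
\]
By Proposition \ref{PROP:sto}, \eqref{sine} therefore has the form \eqref{abs} with $k=2$. The functions $\sin(\be y)$ and $\cos(\be y)$ and their derivatives are bounded. Hence Lemma \ref{LEM:prod} gives
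\[
\|\NN_\ld(t,\pi_Rv)\|_{H^{-\dl}}\le C\big(1+\|v\|_{H^{1-\dl}}\big),
\]
with a random constant $C$ independent of $R$, $\ld$ and $t\in[0,T]$. By Proposition \ref{PROP:lin}(i), $v_\ld^R$ satisfies \eqref{gron}. So $\|v_\ld^R\|_{C_TH^{1-\dl}}\le R_0$, with $R_0$ independent of $R$ and $\ld$.

Take $R\ge R_0$. By Remark \ref{RMK:trunc}, $v_\ld^R$ is the unique solution of \eqref{sine} on $[0,T]$, for every $\ld\in\Lambda$. By Proposition \ref{PROP:trunc} and \eqref{Psi}, the map $(\eps,N)\mapsto\Psi_{\eps,N}+v_{\eps,N}^R$ is continuous from $\Lambda$ to $C_TH^{-s}$ for all $s>0$. Taking $N=\infty$ completes the proof.
\end{proof}

\end{document}
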